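\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lemA}{Lemma A.1}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\MS}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\td}{\widetilde}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
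\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Isogeny graphs and the duality conjecture for the $K(2)$-local sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Behrens conjectured that the $K(2)$-local sphere is an extension of the
spectrum $Q(N)$ by its Spanier--Whitehead dual, and proved this for $p=3$ and
$N=2$. We prove the conjecture at every odd prime and for every $N$ that it
allows. At $p=2$ we determine exactly which $N$ admit the predicted cofiber
sequence, and we show that its first map has to be corrected by a Galois
involution.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Behrens \cite{B1} has constructed, for each integer $N>1$ prime to $p$, an
$E_\infty$ ring spectrum $Q(N)$ out of the cyclic isogenies of degree $N$
between elliptic curves. It is the totalization of a semi-cosimplicial spectrum
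with terms
$$ TMF, \qquad TMF\times TMF_0(N), \qquad TMF_0(N), $$
and it is a height two analog of the image of $J$ spectrum. At height one that
spectrum is the whole $K(1)$-local sphere. At height two Behrens, following an
intuition of Mahowald, predicted that $Q(N)$ accounts for one half of the sphere.

We write $S$ for the $K(2)$-local sphere, $DX=F(X,S)$, and $E$ for Morava
$E$-theory, with stabilizer group $\GG=\MS\rtimes \mathrm{Gal}$. When $p=2$, the
integer $N$ topologically generates a subgroup of index two in $\ZZ_2^\times$
exactly when $N\equiv\pm3 \pmod 8$. In that case let $\td\MS\subset\MS$ consist
of the elements whose reduced norm lies in this subgroup, and put
$\td\GG=\td\MS\rtimes\mathrm{Gal}$ and $\td S=E^{h\td\GG}$. Then $Q(N)$ is an
algebra over the quadratic Galois extension $\td S$ of $S$. The trace form
identifies $D\td S$ with $\td S$, and $DQ(N)$ with the $\td S$-linear dual of
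$Q(N)$. In all cases $\eta$ denotes the unit of $Q(N)$.

\begin{conj}[{\cite{B1}, \cite[1.6.1]{B2}}]
If $p$ is odd and $N$ topologically generates $\ZZ_p^\times$, then
$$ DQ(N)\xrightarrow{D\eta} S\xrightarrow{\eta} Q(N) $$
is a cofiber sequence. If $p=2$ and $N\equiv\pm3\pmod 8$, the same is true with
$\td S$ in place of $S$.
\end{conj}

The main theorem of \cite{B1} is the case $p=3$, $N=2$. Its proof uses explicit
$V(1)$-homology computations, and it recovers the shape of the resolution of
Goerss, Henn, Mahowald, and Rezk \cite{GHMR}. The case $p=5$, $N=2$ is announced
in \cite{B1}, and a version for $p>3$ is proposed as future work in \cite{B2}.
We know of no published proof of any further case. For prime $N$, Behrens
\cite{B2} expressed $Q(N)$ as the homotopy fixed points of a group of
quasi-isogenies, whose closure in $\MS$ was found by Behrens and Lawson
\cite{BL}. Behrens and Ormsby \cite{BO} pointed out that the correct form of the
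conjecture at $p=2$ was unclear.

This paper settles the conjecture at all primes.

\begin{thmA}
Let $p$ be odd and let $N>1$ be prime to $p$. The sequence
$$ DQ(N)\xrightarrow{D\eta} S\xrightarrow{\eta} Q(N) $$
is a cofiber sequence if and only if $N$ topologically generates $\ZZ_p^\times$.
\end{thmA}

\begin{thmB}
Let $p=2$ and $N\equiv\pm3\pmod 8$, and let $\sigma$ be the Galois involution of
$\td S$.
\begin{enumerate}
\item If $N\equiv 3\pmod 8$, or if $N$ is a prime power, then
$$ DQ(N)\xrightarrow{\sigma\circ D\eta}\td S\xrightarrow{\eta}Q(N) $$
is a cofiber sequence.
\item For these $N$, the untwisted composite $\eta\circ D\eta$ is essential.
\item For all other $N$, the smallest being $21$, the spectrum $DQ(N)$ is not
equivalent to the fiber of $\eta:\td S\to Q(N)$.
\end{enumerate}
\end{thmB}

Thus the $2$-primary conjecture, read with the trace form as in \cite{B2}, is
false for every $N$. The statement in \cite{B1} does not specify a self-duality
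of $\td S$. It holds for all prime $N$ if one uses the pairing
$\mathrm{Tr}(x\cdot\sigma y)$, and it fails for $N=21$ whatever pairing is used.

The proof is guided by Heegaard splittings. Modulo its center the stabilizer
group is three-dimensional, and its classifying space behaves like a
$3$-orbifold. The spectrum $Q(N)$ consists of cochains on a connected graph in
this orbifold, the supersingular isogeny graph. Two graphs in a $3$-manifold can
be pushed off each other. The Segal conjecture for the group of order $p$ turns
this into a null-homotopy of the composite in question. We then vary the
null-homotopy until the dual of one graph becomes the complement of the other.
The only obstructions come from the singular set of the orbifold. At $p=2$ the
isogeny graph has two components, and these must be paired with each other rather
than with themselves. This is the origin of $\sigma$.

Several ingredients have antecedents. The interpretation of the conjecture as a
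Lagrangian condition is from \cite{B1}. Self-dual resolutions of the stabilizer
group were constructed in \cite{GHMR,He,Be,BG}. At $p=2$ these end with a second
conjugacy class of maximal finite subgroup, a phenomenon that Theorem~B
reflects. Symonds \cite{Sy1,Sy2} studied such resolutions by the general module
theory of profinite groups, and our algebra is in the same spirit.
Lemma~\ref{lem:omega}(1) is a special case of the linearization theorems of
\cite{BGHS,Cl}, for which we include a short proof. Our argument involves
choices, and it does not single out a connecting map.

The paper has two parts, each beginning with an outline. Part~1 translates $Q(N)$
into the language of graphs, and Part~2 proves the theorems. A descent lemma is
deferred to Appendix~A.

\emph{The spectra $Q(N)$ and $E^{hH}$, and all modules over them, are
$K(2)$-localized. All other spectra are $p$-completed. We write $k=\FF_p$.}

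\section*{Part 1: The spectrum $Q(N)$ and the isogeny graph}
\setcounter{section}{1}\setcounter{subsection}{0}

Section~\ref{sec:discrete} recalls spectra with an action of a $p$-adic Lie
group, and Section~\ref{sec:R} relates them to $K(2)$-local spectra. In
Section~\ref{sec:graph} we express $Q(N)$ as cochains on a graph. In
Section~\ref{sec:fixed} we compute the fixed sets of the finite $p$-subgroups on
this graph.

\subsection{Discrete $G$-spectra}\label{sec:discrete}

Let $G$ be a compact $p$-adic Lie group. The letter $U$ will denote an open
normal subgroup, and limits over $U$ are taken along a cofinal sequence of small
ones. Let $\Sp(G)$ be the $\infty$-category of $p$-complete hypersheaves of
spectra on the site of finite $G$-sets, that is, of $p$-complete discrete
$G$-spectra \cite{BD}. It is closed symmetric monoidal. We write $\one$ for its
unit, $\DD X=\iHom(X,\one)$, and $X^{hU}$ for the value of $X$ on $G/U$.

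We use the following standard facts. The underlying spectrum
$|X|=(\colim_U X^{hU})^\wedge_p$ is a conservative, colimit preserving, symmetric
monoidal functor of $X$. A torsion-free pro-$p$ subgroup $U$ is a Poincar\'e
duality group of dimension $\dim G$ \cite{Laz}, so $(-)^{hU}$ preserves colimits
and has bounded amplitude. The $k$-modules in $\Sp(G)$ form the derived category
of smooth representations. For $G$ finite, $\Sp(G)$ consists of Borel
$G$-spectra. If $X=\lim X/U$ is a $G$-complex with profinite sets of cells and
finite quotients $X/U$, we put
$$ \one^X=\colim_U F(X/U_+,\one). $$
The words \emph{connected} and \emph{acyclic} refer to the continuous mod $p$
cohomology of $X$.

For a finite subgroup $i:F\to G$, the restriction functor $i^*$ has the right
adjoint
$$ i_*L=\colim_U \Ind_{UF}^G L. $$
This functor preserves colimits and satisfies the projection formula. It
therefore has a right adjoint $i^!$, and $\iHom(i_*L,X)\simeq i_*\iHom(L,i^!X)$.
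Call an object \emph{cellular} if it lies in the thick subcategory generated by
the $i_*L$, where $F$ is finite and $L$ is a sphere with $F$-action.

\begin{lem}\label{lem:dual}
Let $\dim G=3$. Then $i^!\one=\omega^{-1}$ for a $3$-sphere $\omega$ with
$F$-action, so that
$$ \DD i_*L\simeq i_*(L^{-1}\otimes\omega^{-1}). $$
Suppose that $\mathcal M$ is killed by a power of $p$ and that each
$\pi_n|\mathcal M|$ is finite. Then
$\mathcal M\otimes\DD X\to\iHom(X,\mathcal M)$ is an equivalence for cellular $X$.
\end{lem}

\begin{proof}
The underlying spectrum of $i^!\mathcal M$ is
$\Phi(\mathcal M)=\lim_U\mathcal M^{hU}$, the limit being along transfers. The
functor $\Phi$ is exact and has bounded amplitude. Poincar\'e duality gives
$\Phi(k)=\Sigma^{-3}k$. Since the Eilenberg--Mac\,Lane spectrum $k$ has finite
type, $k\otimes\Phi(\one)\simeq\Phi(k)$. Hence $\Phi(\one)$ is a $(-3)$-sphere.

For the last assertion we must show that
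$|\mathcal M|\otimes\Phi(\one)\to\Phi(\mathcal M)$ is an equivalence. We have
just seen this for $\mathcal M=k$. It follows for a finite module, after
shrinking $G$ so that it acts trivially. The general case follows by Postnikov
truncation, since both sides have bounded amplitude.
\end{proof}

\subsection{Passage to the $K(2)$-local category}\label{sec:R}

Fix a finite complex $M$ of type $2$. For every closed subgroup $H\le\GG$ the
groups $\pi_n(E^{hH}\otimes M)$ are finite, because the descent spectral sequence
has finite $E_2$-terms and a horizontal vanishing line \cite{DH}.

Let $G\le\GG$ be open, let $Z\le G$ be closed and central, and put $P=G/Z$. The
spectra $E^{hG'}$, for $G'$ open between $Z$ and $G$, form a commutative algebra
$\mathcal A\in\Sp(P)$, and $|\mathcal A\otimes M|=E^{hZ}\otimes M$ \cite{DH,BD}.
Define
$$ R(X)=L_{K(2)}(\mathcal A\otimes X)^{hP}. $$

\begin{lem}\label{lem:R}
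The functor $R$, with values in $E^{hG}$-modules, preserves colimits and is
symmetric monoidal. It commutes with inflation from $P$ to $G$, and it takes
restriction to an open subgroup to base change. We have
$R(\one^{G/H})=E^{hH}$ for closed $H\supset Z$, and
$$ E\otimes_{E^{hG}}R(X)\simeq E\otimes|X|, $$
equivariantly for the diagonal action on the right. If $\dim P=3$ and $X$ is
cellular, then the natural map
$R(\DD X)\to F_{E^{hG}}(RX,E^{hG})$ is an equivalence.
\end{lem}

\begin{proof}
The functor $(-)^{hU}$ preserves colimits, and $(-)^{hP/U}$ preserves
$K(2)$-local colimits by Tate vanishing \cite{HS}. So $R$ preserves colimits, and
$R(X)\otimes M=(\mathcal A\otimes M\otimes X)^{hP}$. The category $\Sp(P)$ is
generated by the objects $\one^{P/U}$. On these, the monoidality, the
compatibilities and the displayed formula express the Galois property of the
extensions $E^{hG}\to E^{hG'}$ \cite{Ro}. The formula for $E^{hH}$ is its
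definition in \cite{DH}.

For the last assertion take $X=i_*L$. This is a colimit of dualizable objects
$X_U$, so
\begin{align*}
F_{E^{hG}}(RX,E^{hG})\otimes M&\simeq\lim_U R(\DD X_U)\otimes M
\simeq\lim_U\map_P(X_U,\mathcal A\otimes M)\\
&\simeq\iHom(X,\mathcal A\otimes M)^{hP}.
\end{align*}
By Lemma~\ref{lem:dual} this is $R(\DD X)\otimes M$. Smashing with $M$ detects
equivalences.
\end{proof}

\subsection{The isogeny graph}\label{sec:graph}

Fix a supersingular curve $C_0$ over $\FF_p$ whose Frobenius has square $-p$, and
let $E$ be the Morava $E$-theory of its formal group over $\FF_{p^2}$. Every
supersingular curve has a model over $\FF_{p^2}$ with Frobenius $-p$, and all
isogenies between these models are defined over $\FF_{p^2}$. With
$\Delta=\End(C_0)\otimes\QQ_p$ we have $\MS=\mathcal O_\Delta^\times$ and
$\GG=\Delta^\times/(-p)^{\ZZ}$.

Let $X_0$ be the set of isomorphism classes of pairs $(C,\alpha)$, where $C$ is
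supersingular and $\alpha:C^\wedge\to C_0^\wedge$ is an isomorphism. Let $X_0(N)$
be the set of triples $(C,H,\alpha)$ with $H\le C$ cyclic of order $N$. These are
profinite $\GG$-sets with finitely many orbits and finite stabilizers. An isogeny
$\phi:C\to C'$ of degree prime to $p$ carries $(C,\alpha)$ to
$(C',\alpha\phi^{-1})$.

Form a $\GG$-complex $X$ with vertex set $X_0$ as follows. There is an edge for
each isogeny $[N]$ and for each cyclic isogeny $\phi$ of degree $N$, and a
triangle for each relation $\widehat\phi\phi=[N]$. Applying $R$ to cochains on
the sets of simplices gives the $K(2)$-localization of Behrens' semi-cosimplicial
spectrum. This is its supersingular description from \cite[\S1.2]{B1} and
\cite[\S\S5--6]{B2}. (The latter is written for prime $N$, but the construction
uses only that $N$ is prime to $p$.) Thus
$$ Q(N)=R(\one^X) $$
for $G=\GG$.

Let $Z\le\ZZ_p^\times$ be the closure of $\pm N^{\ZZ}$. The \emph{isogeny graph}
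$\hY$ has vertex set $X_0/Z$ and set of oriented edges $X_0(N)/Z$. Edges are
reversed by the dual isogeny map $\psi$, whose square is the scalar $N^{-1}$.
There are no loops, since an endomorphism which is central in $\MS$ is an integer
and so cannot be cyclic of degree $N$. The group $\GG/Z$ acts on $\hY$ with
finite stabilizers, possibly inverting some edges. Collapsing each edge $[N]$ to
a vertex, and each triangle to an edge, defines a $\GG$-map $X\to\hY$.

\begin{lem}
The map $\one^{\hY}\to\one^X$ is an equivalence.
\end{lem}

\begin{proof}
It suffices to check mod $p$ cohomology. Write $C(-)$ for continuous $k$-valued
functions. The preimage of the vertices of $\hY$ has cochain complex
$N-1:C(X_0)\to C(X_0)$. The procyclic group $Z/\pm1$ acts freely on $X_0$, is
generated by $N$, and contains $\ZZ_p$. So this map is onto, with kernel
$C(X_0/Z)$.

The relative cochain complex is $1+\psi:C(X_0(N))\to C(X_0(N))$. Here $\psi$
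generates a procyclic group which contains $Z/\pm1$ with index two, acts freely,
and has the edges of $\hY$ as its orbits. So this map is also onto, and its
kernel is the group of $1$-cochains on $\hY$.
\end{proof}

Since $\alpha$ lies in $\Hom(C,C_0)\otimes\ZZ_p$, it has a degree in
$\ZZ_p^\times$. The group $\MS$ multiplies degrees by the reduced norm, and the
Galois group preserves them. For prime $N$ the next lemma is essentially the
density theorem of \cite{BL}.

\begin{lem}\label{lem:conn}
The degree identifies the set of components of $\hY$ with
$\ZZ_p^\times/\overline{N^{\ZZ}}$.
\end{lem}

\begin{proof}
Let $f\in C(X_0)$ be constant along edges. We must show that $f$ depends only on
$\deg\alpha$. Choose a prime $\ell$ dividing $N$.

Suppose that two $\ell$-isogenies with different kernels carry a point $m$ to $y$
and $y'$. There is a cyclic isogeny of degree $N/\ell$ into $m$ whose composites
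with both are cyclic. Indeed, if $\ell^2$ divides $N$, let the dual of its last
$\ell$-step have a third kernel. Hence $f(y)=f(y')$.

Any two lattices of equal covolume in $\QQ_\ell^2$ are joined by a chain of such
moves. So $f$ is invariant under all elements of degree one in
$\Hom(C,C')[1/\ell]$. By strong approximation \cite[28.5.3]{Vo}, these are dense
among the elements of degree one in $\Hom(C,C')\otimes\ZZ_p$.
\end{proof}

\subsection{Fixed sets}\label{sec:fixed}

From now on, except at the end of Section~\ref{sec:proof}, $N$ satisfies the
hypothesis of the Conjecture. Then $Z=\ZZ_p^\times$, and $\hY$ is acted on by
$\PP=\Delta^\times/\QQ_p^\times$.
\begin{itemize}
\item If $p$ is odd, put $G=\MS$ and $Y=Y'=\hY$.
\item If $p=2$, put $G=\td\MS$. Let $Y$ be the component of $\hY$ containing
$(C_0,1)$, and let $Y'$ be the other component.
\end{itemize}
In both cases $P=G/Z$ acts on the connected graphs $Y$ and $Y'$. We call $N$
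\emph{good} if $p$ is odd, or if $p=2$ and $N$ is as in Theorem~B(1). We call a
finite subgroup $F\le P$ \emph{separated} if one of $Y^F$, $Y'^F$ is empty and
the other is acyclic.

\begin{prop}\label{prop:fixed}
Let $N$ be good. Every nontrivial finite $p$-subgroup of $P$ either has order $p$
or is a separated Klein four-group. A subgroup $K$ of order $p$ has a
one-dimensional centralizer, and is of one of the following kinds.
\begin{enumerate}
\item[(a)] $K$ is separated.
\item[(b)] $K$ acts freely on the edges of $Y$ and $Y'$. There is a group
$T\cong\ZZ_p$ which centralizes $K$ and acts simply transitively on $Y^K$ and on
$Y'^K$.
\item[(c)] $p=2$ and $K$ acts freely on the vertices, so that its fixed points
are midpoints of edges. There is a group $T\cong\ZZ_2$ centralizing $K$ for which
$W=N_P(K)/K$ satisfies one of the following.
\begin{enumerate}
\item[(c1)] $W=T\times C_3$, and $Y^K\cong Y'^K$ are nonempty $W$-sets.
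\item[(c2)] $W=T\rtimes C_2$. The $W$-sets $Y^K$ and $Y'^K$ have equally many
free orbits, and one other orbit each, $W/\langle s\rangle$ and
$W/\langle s'\rangle$. Points of these two orbits have Klein four-groups as their
stabilizers in $P$.
\end{enumerate}
\end{enumerate}
\end{prop}

We shall use the following description of $\PP$. A nontrivial element lies in a
torus $L^\times/\QQ_p^\times$, where $L\subset\Delta$ is a quadratic field. The
map $x\mapsto x/\bar x$ identifies this torus with the group of elements of norm
one, which is the product of $\ZZ_p$ and a finite group of roots of unity. The
normalizer of a nontrivial cyclic subgroup of the torus is the normalizer of $L$.
It is generated by the torus and a \emph{reflection} which inverts the torus. In
particular, every element of $\PP$ is conjugate to its inverse.

Suppose for the moment that $p=2$. The reduced norm gives a homomorphism $\nu$
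from $\PP$ to the square classes of $\QQ_2^\times$. We have
$P=\nu^{-1}\langle N\rangle$, and the stabilizer of $Y$ is
$\nu^{-1}\langle 2,N\rangle$. The ring $\End(C_0)$ is the Hurwitz order, and the
vertex set of $\hY$ is $\PP/S_4$. Here $S_4\cap P=A_4$, and $S_4$ is the
normalizer of $V_0=\langle i,j\rangle$. Anticommuting automorphisms cannot
preserve a cyclic group of odd order $N$. So the stabilizer in $P$ of an oriented
edge has order at most $3$.

An involution in $P$ has a representative with square $-1$ (type I) or $-N$
(type II). The square class of $\deg\alpha$ colors the vertices of each component
with two colors, and the ends of an edge have different colors. Hence involutions
of type I invert no edge, and those of type II fix no vertex.

\begin{lem}\label{lem:typeI}
Let $p=2$, let $K=\langle i\rangle$, and let $r$ be the number of square roots of
$-1$ modulo $N$. The group $T_0=\overline{\langle 1+2i\rangle}\cong\ZZ_2$ acts
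simply transitively on the vertices of $\hY^K$, and each vertex has valence $r$.
If $N\equiv5\pmod 8$, then $T_0\subset P$ and $\hY^K\subset Y$. In this case
$Y^K$ is acyclic if $r=2$, and $H^1(Y^K;k)\ne0$ if $r\ge4$.
\end{lem}

\begin{proof}
The torus of $\QQ_2(i)$ is $\langle1+i\rangle\times T_0$, its two generators
having norm classes $2$ and $5$. The involutions of $A_4$ are all conjugate, and
$N_{S_4}(K)=\langle 1+i,j\rangle$. So the fixed vertices form
$N_\PP(K)/N_{S_4}(K)\cong T_0$.

The cyclic subgroups of order $N$ preserved by $i$ are the kernels of the
primitive elements $\phi\in\ZZ[i]$ of norm $N$. There are $r$ of these up to
units, and the corresponding edge joins $t$ to $t\phi^{-1}$.

If $N\equiv5$, then $\nu(T_0)=\langle N\rangle$, and each $\phi$ generates $T_0$
modulo $K$. Since $\bar\phi=\phi^{-1}$ in $\PP$, the set $Y^K$ is a Cayley graph
of $T_0$ on $r/2$ elements, each of which is a topological generator. The claims
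about its cohomology follow.
\end{proof}

For $N\equiv5\pmod 8$, we have $r=2$ exactly when $N$ is a prime power, and
otherwise $r=0$ or $r\ge4$.

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
The statement is invariant under conjugation by $\PP$. If $p\ge5$, no torus has
$p$-torsion and there is nothing to prove.

Let $p=3$. The only torus with $3$-torsion is that of $\QQ_3(\zeta_3)$, which is
$C_6\times T$. So there is no subgroup of order $9$, and we may take $K$ inside
$S_3=\Aut(C_0)/\pm1$. The vertex set is $P/S_3$, and $N_P(K)=T\cdot S_3$. So $T$
acts simply transitively on the fixed vertices. A fixed edge would give a root of
$x^2+x+1$ modulo $N$. This is impossible, since $N\equiv2\pmod 3$ has a prime
factor congruent to $2$. Thus $K$ is of kind (b).

Let $p=2$. An element of order $4$ in $\PP$ is conjugate to $1\pm i$, which is
not in $P$. So finite $2$-subgroups of $P$ are elementary abelian, and the shape
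of the centralizers shows that their rank is at most two.

\emph{Type I.} If $N\equiv3$, then $r=0$. By Lemma~\ref{lem:typeI}, $Y^K$ and
$Y'^K$ are the two cosets of $T=T_0^2$, so $K$ is of kind (b). If $N\equiv5$,
then $r=2$ and $K$ is separated.

\emph{Klein four-groups.} If all three involutions have type I, the group is
conjugate to $V_0$. This fixes a single vertex of $\hY$ and no edge. Otherwise
the group is generated by anticommuting elements with squares $-1$ and $-N$. Such
elements exist exactly when $(-1,-N)_2=-1$, that is, when $N\equiv5$. The group
then contains a separated involution, so it is separated by Smith theory. Its
fixed set has dimension zero, and is therefore a single point.

\emph{Type II, $N\equiv3$.} The field $\QQ_2(\sqrt{-N})$ is unramified. Its torus
is $C_6\times\ZZ_2$, and the norms from the torus are all the unit classes. The
reflections have norms of odd valuation. Hence $N_P(K)=C_6\times T$, and some
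element of the torus exchanges $Y$ and $Y'$. This element gives an isomorphism of
$W$-sets $Y^K\cong Y'^K$. By the three squares theorem, $N=a^2+b^2+c^2$ with
$\gcd(a,b,c)=1$. The endomorphism $w=ai+bj+c\,ij$ is cyclic of degree $N$, and
$\widehat w=-w$. So $w$ inverts the edge $(C_0,\ker w,1)$, and we are in case
(c1).

\emph{Type II, $N\equiv5$.} The torus is $K\times\overline{\langle g\rangle}$, and
its norm classes are $1,5,-2,-10$. So $g$ exchanges $Y$ and $Y'$. With
$T=\overline{\langle g^2\rangle}$ and $y$ a reflection of type I, we have
$N_P(K)=(K\times T)\rtimes\langle y\rangle$. The group $W$ has two classes of
involutions, and $g$ exchanges them. By the discussion of Klein four-groups, the
involutions in one class fix exactly one point of $Y^K$, and those in the other
fix none. Thus $Y^K$ has exactly one non-free orbit. The stabilizer of one of its
points contains a Klein four-group and has order at most $6$, so equals it.
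Applying $g$ gives the corresponding statements for $Y'^K$, and we are in case
(c2).
\end{proof}

\section*{Part 2: The $K(2)$-local sphere}
\setcounter{section}{2}\setcounter{subsection}{0}\setcounter{thm}{0}

We keep the notation of Section~\ref{sec:fixed}. The cofiber sequences in
Theorems A and B already exist with sphere coefficients.

\begin{thm}\label{thm:main}
If $N$ is good, then the unit of $\one^Y$ and the dual of the unit of $\one^{Y'}$
form a cofiber sequence
$$ \DD\one^{Y'}\to\one\to\one^Y $$
in $\Sp(P)$. The same holds with $Y$ and $Y'$ exchanged.
\end{thm}

Section~\ref{sec:chains} collects the homological algebra, and
Section~\ref{sec:omega} studies the sphere $\omega$. In
Section~\ref{sec:position} we lift the first map to the fiber of the second, and
in Section~\ref{sec:adjust} we adjust the lift to an equivalence. Theorems A and
B(1) are deduced in Section~\ref{sec:proof}. The negative results at $p=2$ are
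proved in Section~\ref{sec:two}.

\subsection{Mod $p$ chains}\label{sec:chains}

Let $\Omega=k[[P]]$, a noetherian ring. For $X\in\Sp(P)$, let $\Ch(X)$ be the
Pontryagin dual of $k\otimes X$. This is a contravariant functor to complexes of
profinite $\Omega$-modules. For a bounded complex $A$ of finitely generated
modules, put
$$ A^\vee=\mathrm{RHom}_\Omega(A,\Omega)[3], $$
with the side of the action changed by $g\mapsto g^{-1}$. This duality is
involutive and commutes with restriction to open subgroups. The adjoint
representation of $P$ has trivial determinant, so
$$ k^\vee=k,\qquad k[[P/F]]^\vee=k[[P/F]][3]\quad\text{for $F$ finite.} $$
Pontryagin duality carries the derived smooth dual of an admissible
representation to $(-)^\vee$ \cite{Ko,SS}. By Lemma~\ref{lem:dual} we therefore
have $\Ch(\DD X)\simeq\Ch(X)^\vee$, naturally in $X$, when $X$ is cellular or
$X=\one$.

Write $\Ch Y=\Ch(\one^Y)$. It is the cellular chain complex $C_1\to C_0$ of $Y$.
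Its dual is a complex $C_0^*\to C_1^*$ in degrees $3$ and $2$. The differential
of the dual is injective, because $\Hom(H_0(Y),\Omega)=0$. Define
$$ I_Y=\ker(C_1\to C_0),\qquad J_Y=\mathrm{coker}(C_0^*\to C_1^*). $$
Abbreviate $I=I_Y$ and $J=J_{Y'}$, with structure maps $\iota:I\to C_1$ and
$\pi:C_1'^*\to J$. Since $Y$ is connected, there is a triangle
$$ \Ch Y\to k\xrightarrow{e}I[2]. $$
The dual of the augmentation of $Y'$ is a map $e':k\to(\Ch Y')^\vee=J[2]$.

Finitely generated modules over $k[[G']]$, for $G'$ a compact $p$-adic Lie group,
have semiperfect endomorphism rings. They therefore satisfy the Krull--Schmidt
theorem. We shall also use \emph{Bass's lemma} \cite[20.4]{Lam}: if $\Lambda$ is
a semilocal ring, $\mathfrak a$ is a right ideal, and
$x\Lambda+\mathfrak a=\Lambda$, then $x+\mathfrak a$ contains a unit.

For a finite $p$-subgroup $F$, say that $A$ is \emph{$F$-trivial} if its Tate
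cohomology $\hH^*(F;A)$ vanishes. This means that $A$ has finite projective
dimension over $k[F]$, so the property passes to subgroups. For $K$ of order $p$
and a profinite $K$-set $\Sigma$, we have
$\hH^*(K;k[[\Sigma]])=k[[\Sigma^K]]\otimes\hH^*(K;k)$.

\begin{lem}\label{lem:perfect}
Let $H\le P$ be open, and let $A$ be a bounded complex of finitely generated
$k[[H]]$-modules.
\begin{enumerate}
\item $A$ is perfect if and only if it is $F$-trivial for all finite
$p$-subgroups $F\le H$.
\item $A$ is $F$-trivial if and only if $A^\vee$ is.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Necessity is clear. For sufficiency we may assume that $H$ is a pro-$p$
group. Let $A'$ be the Pontryagin dual of $A$. We must show that
$\Ext^n_H(A,k)=H^n(H;A')$ vanishes for large $n$.

Take a finite free resolution of $k$ over a torsion-free $U$, and tensor induce
it to $H$ (Serre's construction; compare \cite{Sy1}). The result is a finite
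resolution of $k$ by permutation modules on profinite $H$-sets $\Sigma$ with
finite stabilizers. Signs are immaterial for a pro-$p$ group. The group
$H^n(H;C(\Sigma,A'))$ consists of the sections of a sheaf on $\Sigma/H$ with
stalks $H^n(H_x;A')$. By hypothesis these stalks vanish once $n$ exceeds the
amplitude of $A$.

(2) The group $H$ has finitely many conjugacy classes of finite subgroups. By
compactness, for small $U$ every finite subgroup of $UF$ is conjugate in $H$ to a
subgroup of $F$. If $A$ is $F$-trivial, it is then perfect over $UF$ by (1). So
$A^\vee$ is perfect over $UF$, and hence $F$-trivial.
\end{proof}

\subsection{The dualizing sphere}\label{sec:omega}

Let $K\le P$ have order $p$, and let $T\cong\ZZ_p$ centralize $K$. We write
$\hH^*(KT;A)$ for the cohomology of $T$ with coefficients in the Tate complex of
$K$. There is an exact sequence
\begin{equation}\label{eq:KT}
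0\to\hH^{n-1}(K;A)_T\to\hH^n(KT;A)\to\hH^n(K;A)^T\to0.
\end{equation}
Let $\lambda$ be the real plane on which a generator of $K$ acts by rotation
through $2\pi/p$.

\begin{lem}\label{lem:omega}
\begin{enumerate}
\item As a Borel $K$-spectrum, $\omega\simeq S^{1+\lambda}$.
\item Let $F\supset K$ be finite, and let $\epsilon_F:k\to k[[P/F]][3]$ be dual
to the augmentation. Then $\epsilon_F$ is nonzero in $\hH^3(KT;k[[P/F]])$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H=UK$ with $U$ small. The sphere $\omega$ may be computed in $H$. The class
$\epsilon_F$ maps to the analogous class $\epsilon$ for $K\le H$, under the dual
of $k[[H/K]]\to k[[P/F]]$. So we may work in $H$ and shrink $T$, and we may then
assume that $N_H(K)=K\times T$.

Let $t$ generate $T$, and put $B=k[[H/KT]]$. There is an exact sequence
\begin{equation}\label{eq:B}
0\to k[[H/K]]\xrightarrow{t-1}k[[H/K]]\to B\to0.
\end{equation}
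Dualizing replaces $t$ by $t^{-1}$. Hence $B^\vee\cong B[2]$, and $\epsilon$ is
the dual $k\to B[2]$ of the augmentation followed by the boundary map of the
dualized sequence. The group $K$ fixes exactly one point of $H/KT$. So the cone
of $B\to k$ is $K$-trivial, and by Lemma~\ref{lem:perfect} so is the cone of
$k\to B[2]$.

(2) The class $k\to B[2]$ is thus nonzero in $\hH^2(K;B)$. It cannot come from
$\hH^2(KT;k[[H/K]])$, because $\hH^2(K;k[[H/K]])\cong k[[T]]$ has no
$T$-invariants. So its boundary $\epsilon$ is nonzero.

(1) Let $\mathcal B=\one^{H/KT}$, the fiber of $t-1$ on $i_*\one$. Consider the
maps of Borel $K$-spectra
$$ \one\leftarrow\DD\mathcal B\to\Sigma\DD i_*\one=\Sigma i_*\omega^{-1}
\to\Sigma\omega^{-1}, $$
the last being the counit. On $\Ch$ they give $k\to B[2]\leftarrow k[2]$. The
right-hand map picks out the image in $B$ of a generator of $k[[H/K]]$, which has
nonzero augmentation. So both maps are isomorphisms on $\hH^*(K;-)$.

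Taking Spanier--Whitehead duals of the underlying spectra gives $K$-maps
$$ S^0\to\Theta\leftarrow\Sigma^{-1}\omega, $$
where $\Theta$ is a product of $2$-spheres with mod $p$ homology $B[2]$. These
maps induce equivalences on $(k\otimes-)^{tK}$. As the spectra are bounded below,
they also induce equivalences on $(-)^{tK}$. So does the Euler class
$L\to\Sigma^{-1}\omega$, where $L$ is the $0$-sphere
$S^{-1-\lambda}\otimes\omega$.

The unit of $(S^0)^{tK}$ therefore gives a class in $\pi_0L^{tK}$ whose Hurewicz
image in $\hH^0(K;k)$ is nonzero. It lifts to $\pi_0L^{hK}$, since
$\pi_{-1}L_{hK}=0$. The lift is a $K$-map $S^0\to L$ of degree prime to $p$.
\end{proof}

\subsection{General position}\label{sec:position}

Let $\mathcal I_Y$ be the fiber of $\one\to\one^Y$, so that
$\Ch(\mathcal I_Y)=I[2]$. A lift $f:\DD\one^{Y'}\to\mathcal I_Y$ of the map
$\DD\one^{Y'}\to\one$ induces a homomorphism $\theta:I\to J$ with $\theta e=e'$.

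\begin{prop}\label{prop:position}
Let $N$ be good. Then a lift $f$ exists. If one lift induces $\theta$, then for
every $\Omega$-linear map $h:C_1\to C_1'^*$ there is a lift inducing
$\theta+\pi h\iota$.
\end{prop}

\begin{proof}
The object $\one^Y$ is built from one piece $i_*S^{-a}$ for each orbit of cells.
Here $F$ is the stabilizer of the cell and $a$ is its tangent representation, of
dimension $0$ or $1$. Likewise $\one^{Y'}$ is built from pieces $i'_*S^{-b}$ with
stabilizers $F'$. By Lemma~\ref{lem:dual}, adjunction, and the double coset
formula,
\begin{equation}\label{eq:map}
\map_P(\DD i'_*S^{-b},i_*S^{-a})\simeq
\lim_U\prod_{x\in F\backslash P/UF'}(S^{-a-b}\otimes\omega)^{hF_x}.
\end{equation}
Here $F_x=F\cap xUF'x^{-1}$ acts on $b$ and $\omega$ through the map $F_x\to F'$
given by conjugation modulo $U$.

There are finitely many homomorphisms from subgroups of $F$ to $F'$. By
compactness, for small $U$ every map $F_x\to F'$ which occurs is conjugation by
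an element of $P$. A Sylow $p$-subgroup $K$ of $F_x$ thus stabilizes a cell of
$Y$ and a cell of $Y'$, with tangent representations $a$ and $b$. By
Proposition~\ref{prop:fixed}, either $K$ is trivial, or it has order $p$ and
$a^K=b^K=0$.

Put $L=S^{-a-b}\otimes\omega$, a sphere of dimension at least $1$. If $K$ has
order $p$, then Lemma~\ref{lem:omega} and the Segal conjecture
$(S^0)^{tK}\simeq S^0$ \cite{Lin,AGM} give
$$ L^{tK}\simeq(S^{1+\lambda-a-b})^{tK}\simeq S^1. $$
In both cases, then, $L^{hK}$ is $1$-connective, with homotopy groups finitely
generated over $\ZZ_p$. The same is true of its retract $L^{hF_x}$. There is no
$\lim^1$ term, so \eqref{eq:map} is $1$-connective. Hence
$\pi_0\map_P(\DD\one^{Y'},\one^Y)=0$, and a lift exists.

Now suppose that both cells are edges. Then $L\simeq S^1$ with trivial
$K$-action: either $K=1$, or $p=2$ and $a+b=\lambda$. Using the transfer, we see
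that
$$ \pi_1L^{hF_x}\to H^0(F_x;H_1(L;k)) $$
is onto. Inverse limits of compact groups preserve surjections. The formula
\eqref{eq:map} with $k$ coefficients computes the maps between the corresponding
summands of $C_1$ and $C_1'^*$. So every $h$ is induced by a map
$\DD\one^{Y'/Y'_0}\to\Sigma^{-1}\one^{Y/Y_0}$, where the exponents denote
cochains relative to the vertices. Add to $f$ the composite
$$ \DD\one^{Y'}\to\DD\one^{Y'/Y'_0}\to\Sigma^{-1}\one^{Y/Y_0}
\to\Sigma^{-1}\one^Y\to\mathcal I_Y. $$
This gives the required lift, after changing the sign of $h$ if necessary.
\end{proof}

\subsection{Adjusting the lift}\label{sec:adjust}

\begin{prop}\label{prop:adjust}
Let $N$ be good, and let $\theta:I\to J$ satisfy $\theta e=e'$. Then
$\theta+\pi h\iota$ is an isomorphism for some $h:C_1\to C_1'^*$.
\end{prop}

We refer to adding $\pi h\iota$ as \emph{adjusting} $\theta$. This preserves the
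equation $\theta e=e'$, since $\iota e=0$. The proof occupies three lemmas.

\begin{lem}\label{lem:step1}
After an adjustment, the cone of $\theta$ is $K$-trivial for every $K$ of kind
(b) or (c).
\end{lem}

\begin{proof}
Fix $K$ and write $\tau=\hH^1(K;-)$. The group $T$ acts freely on $Y^K$ and
$Y'^K$, with finitely many orbits. From the definitions of $I$ and $J$,
$$ \tau I=\ker(k[[Y^K]]\to k),\qquad \tau J\cong k[[Y'^K]]. $$
These are free $k[[T]]$-modules. Moreover $\hH^*(K;I)$ and $\hH^*(K;J)$ are
obtained from them by tensoring with $\hH^*(K;k)$. So it suffices to make
$\tau\theta$ bijective.

By \eqref{eq:KT}, the classes $e$ and $e'$ define elements
$\bar e\in(\tau I)_T$ and $\bar e'\in(\tau J)_T$, and $\theta\bar e=\bar e'$. A
point of $Y'^K$ with stabilizer $F$ gives a map $k[[P/F]]\to\Ch Y'$. Its dual is
a map
$$ \rho:J\to k[[P/F]][1] $$
which takes $e'$ to $\epsilon_F$. By Lemma~\ref{lem:omega}, $\rho\bar e'\ne0$.

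If $K$ is of kind (b), then $\tau I$ and $\tau J$ have rank one over $k[[T]]$.
The map $\tau\theta$ is nonzero on coinvariants, so it is bijective, for any
$\theta$.

Suppose that $K$ is of kind (c). Decompose the $k[[W]]$-module $k[[Y^K]]$ as
$L\oplus\Pi$, where $\Pi$ is projective and is killed by the augmentation, and
where $L$ is $k[[W/C_3]]$ in case (c1) and $k[[W/\langle s\rangle]]$ in case
(c2). Then $\tau I=L^0\oplus\Pi$, where $L^0=\ker(L\to k)$ is free of rank one
over $k[[T]]$. Since $\iota e=0$, the element $\bar e$ dies in $k[[Y^K]]_T$, and
so lies in $(L^0)_T$. We claim that
$$ \tau\theta:L^0\to\tau J $$
is a split injection of $k[[W]]$-modules with cokernel isomorphic to $\Pi$.

In case (c1), $L^0\cong L$ is an indecomposable projective, and
$\tau J\cong L\oplus\Pi$ is projective. The map is nonzero modulo the radical, so
it splits. The claim follows by Krull--Schmidt.

In case (c2), define $\rho$ using a point of the non-free orbit, so that $F$ is a
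Klein four-group. Every $W$-orbit in $(P/F)^K\subset Y'^K$ is non-free, so
$(P/F)^K=W/\langle s'\rangle$. The composite
$L^0\to\tau J\to k[[W/\langle s'\rangle]]$ is a map of free $k[[T]]$-modules of
rank one, and it is nonzero on coinvariants. So it is bijective. Since
$\tau J\cong k[[W/\langle s'\rangle]]\oplus\Pi$, the claim again follows by
Krull--Schmidt.

Consequently $\tau\theta$ can be made bijective by changing it on $\Pi$ alone.
The change is the restriction of a map
$$ \tau C_1=k[[Y^K]]\to k[[Y'^K]]=\tau C_1'^* $$
which factors through $\Pi$. It is therefore a sum of maps which factor through
$k[[W]]=\tau k[[P/K]]$. We check that both factors of such a map lift to
$\Omega$-linear maps.

A map $k[[W]]\to\tau C_1'^*$ is lifted by choosing a $K$-fixed representative in
$C_1'^*$ for the image of $1$. Next consider a map $k[[Y^K]]\to k[[W]]$ supported
on the orbit of a point $x$ with stabilizer $F\le P$. It sends $x$ to
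$\sum_{g\in N_F(K)/K}g\xi$ for some $\xi\in k[[W]]$. It is lifted by sending the
edge $x$ to $\sum_{g\in F/K}g\xi\in k[[P/K]]$, and the other $P$-orbits of edges
to zero.

We thus obtain an adjustment in which $h$ factors through a sum of copies of
$k[[P/K]]$. This module is $K'$-trivial for every $K'$ of order $2$ not conjugate
to $K$. So the conjugacy classes of kind (c) can be treated one at a time.
\end{proof}

\begin{lem}\label{lem:step2}
After the adjustment of Lemma~\ref{lem:step1}, the cone $A$ of $\theta$ is
perfect.
\end{lem}

\begin{proof}
By definition $A$ is built from $I_Y$ and $J_{Y'}$. The octahedral axiom for
$\theta e=e'$ shows that it is also built from the fibers of $e$ and $e'$, which
are $\Ch Y$ and $(I_{Y'}[2])^\vee$. Hence $A^\vee$ is built from $I_{Y'}$ and
$J_Y$.

Let $K$ be separated of order $p$. If $Y^K$ is acyclic and $Y'^K$ is empty, then
$I_Y$ and $J_{Y'}$ are $K$-trivial, and so is $A$. In the opposite case $A^\vee$
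is $K$-trivial. By Lemmas~\ref{lem:perfect}(2) and \ref{lem:step1}, both $A$ and
$A^\vee$ are now $K$-trivial for every $K$ of order $p$.

Let $V$ be a Klein four-group, and let $\chi$ be the product of the three nonzero
elements of $H^1(V;k)$. The cone of each of these elements is a shift of some
$k[V/K]$. So $\chi$ acts invertibly on $\hH^*(V;A)$ and on $\hH^*(V;A^\vee)$.
On the other hand, $\chi$ kills the Tate cohomology of a permutation module with
no fixed basis element. If $Y^V$ is acyclic and $Y'^V$ is empty, it therefore
acts nilpotently on the Tate cohomology of $I_Y$ and of $J_{Y'}$. Then $A$ is
$V$-trivial. In the opposite case $A^\vee$ is $V$-trivial. Now apply
Lemma~\ref{lem:perfect}.
\end{proof}

\begin{lem}\label{lem:step3}
If the cone of $\theta$ is perfect, then some adjustment of $\theta$ is an
isomorphism.
\end{lem}

\begin{proof}
Let $j\ge1$. The map $e^*:\Ext^j(I,\Omega)\to\Ext^{j+2}(k,\Omega)$ is bijective,
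because $\Ext^n(\Ch Y,\Omega)=0$ for $n\ge2$. The map $e'^*$ is also bijective,
since by biduality it is $H_{1-j}(Y')\to H_{1-j}(\mathrm{pt})$. Hence
$$ \theta^*:\Ext^j(J,\Omega)\to\Ext^j(I,\Omega) $$
is bijective for all $j\ge1$.

Choose an exact sequence
$$ 0\to B_1\to I\oplus B_0\xrightarrow{(\theta,\,u)}J\to0 $$
with $B_0$ finitely generated and projective. Then $B_1$ has finite projective
dimension, and $\Ext^j(B_1,\Omega)=0$ for $j\ge1$. So $B_1$ is projective. The
class of the extension lies in the kernel of
$\Ext^1(J,B_1)\to\Ext^1(I\oplus B_0,B_1)$, which is zero. The sequence therefore
splits.

We next show that $B_0\cong B_1$. Let $U\le P$ be a torsion-free pro-$p$ group,
open and normal in $\PP$. For a complex $A$, let $\beta(A)$ be the Brauer
character of $\sum(-1)^nH_n(U;A)$. We regard it as a function on the elements
$g\in P$ of finite order prime to $p$. It is additive, and it determines a
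finitely generated projective module up to isomorphism. It satisfies
$$ \beta(A^\vee)(g)=-\beta(A)(g^{-1}). $$
Since $k^\vee=k$, and $g$ is conjugate to $g^{-1}$ in $\PP$, we get $\beta(k)=0$.

The value $\beta(\Ch Y)(g)$ is the Lefschetz number of $g$ on $Y/U$, which is
unchanged by inverting $g$. It equals $\beta(\Ch Y')(g)$. This is trivial for odd
$p$. For $p=2$, the element $g$ lies in an unramified torus, and so commutes with
an element exchanging $Y$ and $Y'$. Thus
$$ \beta(I)=-\beta(\Ch Y)=-\beta(\Ch Y')=\beta(J). $$
It follows that $B_0\cong B_1$, and by Krull--Schmidt that $I\cong J$.

Use this isomorphism to regard $\theta$ as an element of $\Lambda=\End(J)$. Let
$\mathfrak a\subset\Lambda$ be the ideal of maps which factor through a
projective. The splitting shows that $\theta\Lambda+\mathfrak a=\Lambda$. By
Bass's lemma, $\theta+\mathfrak a$ contains an isomorphism.

Finally, every element of $\mathfrak a$ has the form $\pi h\iota$. Indeed, $\pi$
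is onto, and every map $I\to\Omega$ extends over $C_1$ because
$\Ext^1(C_1/I,\Omega)=\Ext^2(k,\Omega)=0$.
\end{proof}

Lemmas~\ref{lem:step1}--\ref{lem:step3} prove Proposition~\ref{prop:adjust}.

\subsection{Proof of Theorems A and B(1)}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:position} and \ref{prop:adjust}, some lift
$f:\DD\one^{Y'}\to\mathcal I_Y$ is an isomorphism on mod $p$ homology. Both
underlying spectra are bounded below and $p$-complete, so $f$ is an equivalence.
The argument is symmetric in $Y$ and $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem B(1) and of sufficiency in Theorem A]
Let $A$ be $S$ if $p$ is odd, and $\td S$ if $p=2$. Put
$A_0=A\otimes E^{h\MS}=E^{hG}$ and $Q=Q(N)$. Let $Q'$ be the $A$-algebra $Q$ if
$p$ is odd, and $Q$ with unit $\eta\sigma$ if $p=2$.

At $p=2$, the two ring maps $\eta$ and $\eta\sigma$ come from the two
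$\GG$-maps $\hY\to\GG/\td\GG$. So in all cases
$$ A_0\otimes_AQ=R(\one^Y),\qquad A_0\otimes_AQ'=R(\one^{Y'}). $$
By Lemma~\ref{lem:R}, the functor $R$ carries the cofiber sequence of
Theorem~\ref{thm:main} to the base change of
$$ F_A(Q',A)\to A\to Q. $$
By Lemma~A.1, this is itself a cofiber sequence. For odd $p$ it is the sequence
of Theorem~A. For $p=2$ the trace identifies $F_A(Q',A)$ with $DQ$, and the first
map with $D(\eta\sigma)=\sigma\circ D\eta$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem A]
Let $N>1$ be any integer prime to $p$, and take $P=\MS/Z$ with $Z$ as in
Section~\ref{sec:graph}. This group has dimension three. By
Lemma~\ref{lem:conn} the module $H_0(\hY)$ is finite, so $(\Ch\hY)^\vee$ is
concentrated in degree $2$. By Lemma~\ref{lem:R}, $K(2)_*DQ(N)$ is concentrated
in even degrees. If the sequence is a cofiber sequence, then $\eta$ is surjective
on even-degree $K(2)$-homology. This forces $H^0(\hY;k)=k$, and
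Lemma~\ref{lem:conn} shows that $N$ is a topological generator.
\end{proof}

\subsection{Obstructions at the prime $2$}\label{sec:two}

Let $p=2$, and keep the notation $A=\td S$, $A_0$, $Q$. We need three known
computations.
\begin{enumerate}
\item[(i)] The classes $\eta_1\in\pi_{25}$ and $\bar\kappa\in\pi_{20}$ of
$E^{hQ_8}$ have filtrations $1$ and $4$ in the homotopy fixed point spectral
sequence, and $\eta_1\bar\kappa^5\ne0$ \cite{Ba,DKLLW}.
\item[(ii)] Classes of filtration at least $7$ in $\pi_*E^{hC_2}$, or at least
$13$ in $\pi_*E^{hC_4}$, are zero \cite[Theorem A]{DLS}.
\item[(iii)] After extending the residue field to $\overline\FF_2$, the Picard
group of $C_4$-equivariant $E$-modules is $\ZZ/32\oplus\ZZ/2$. The summands are
generated by $E\otimes S^1$ and $E\otimes S^{7+\mathrm{sgn}}$
\cite[Theorem 1.1]{BBHS}. In particular
$E\otimes S^{2\,\mathrm{sgn}}\not\simeq\Sigma^2E$.
\end{enumerate}

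\begin{proof}[Proof of Theorem B(2)]
Suppose that $\eta\circ D\eta$ is null. An $A$-module $X$ is naturally a retract
of $A\otimes_SX$, because $A\otimes_SA=A\times A$. So the composite is null as a
map of $A$-modules. After base change,
$$ R(\DD\one^Y)\to A_0\to R(\one^Y) $$
is null. By Theorem~\ref{thm:main}, the cofiber of the first map is
$R(\one^{Y'})$. We obtain a unit-preserving map of $A_0$-modules
$$ R(\one^{Y'})\to R(\one^Y)\to E^{hQ_8}, $$
where the second map is restriction to the vertex fixed by $Q_8$. Hence the unit
$E^{hQ_8}\to E^{hQ_8}\otimes_{A_0}R(\one^{Y'})$ has a retraction. This unit
factors through
$$ B=F(Y'/U_+,E)^{hQ_8}, $$
so $\pi_*E^{hQ_8}\to\pi_*B$ is injective.

By Section~\ref{sec:fixed}, the group $V_0=Q_8/\pm1$ fixes no vertex of $Y'$ and
acts freely on its edges. The same holds for the finite graph $Y'/U$ when $U$ is
small. So there is a fiber sequence of $E^{hQ_8}$-modules
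$$ \textstyle\prod\Sigma^{-1}E^{hC_2}\to B\to\prod E^{hF}, $$
in which each $F$ is $C_2$ or $C_4$. By (ii), $\eta_1\bar\kappa^3$ maps to zero
on the right, and $\bar\kappa^2$ acts as zero on the left. Thus
$\eta_1\bar\kappa^5$ maps to zero in $B$, contradicting (i).
\end{proof}

\begin{proof}[Proof of Theorem B(3)]
Here $N\equiv5\pmod 8$. Let $K=\langle i\rangle=C_4/\pm1$, $T_0$ and $r$ be as in
Lemma~\ref{lem:typeI}. Then $r=0$ or $r\ge4$.

Suppose that $DQ$ is equivalent to the fiber of $\eta$. Smashing with $E$ and
using Lemma~\ref{lem:R}, we get an equivariant equivalence
\begin{equation}\label{eq:equiv}
E\otimes|\mathcal I_Y\oplus\mathcal I_{Y'}|\simeq
E\otimes|\DD\one^Y\oplus\DD\one^{Y'}|.
\end{equation}
On both sides the second factor is a completed sum of $(-2)$-spheres. Reduce
$\pi_{-2}$ modulo the maximal ideal $\mathfrak m\subset\pi_0E$, and take
Pontryagin duals. We find that the $\Omega$-modules $I_Y\oplus I_{Y'}$ and
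$J_Y\oplus J_{Y'}$ become isomorphic over $\FF_4$.

\emph{The case $r=0$.} Since $K$ acts freely on $Y'$, we have
$\hH^0(K;I_{Y'})=k$ and $\hH^0(K;J_{Y'})=0$. Also
$\hH^0(K;J_Y)\cong k[[T_0]]$. So the Tate cohomology of one side has
$k[[T_0]]$-torsion and that of the other does not. This is a contradiction.

\emph{The case $r\ge4$.} Now $H^1(Y^K;k)\ne0$. So for some $U$ there is an edge
of $Y/U$, in the image of $Y^K$, whose dual cochain is nonzero in $H^1(Y^K;k)$.
Collapsing onto this edge gives a $K$-map
$$ S^{-2}\to\Sigma^{-1}\one^Y\to\mathcal I_Y. $$
Its class in $\hH^0(K;H^1(Y;k))$ is nonzero, because norms restrict to zero on
$Y^K$. By \eqref{eq:equiv}, and since $J_{Y'}$ is $K$-trivial, we obtain a
$C_4$-map
$$ z:S^{-2}\to E\otimes|\DD\one^Y| $$
whose class in $\hH^0(K;\pi_{-2}/\mathfrak m)$ is nonzero.

The map $C_0^*\to C_1^*$ sends a vertex to the sum of the edges which meet it. On
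Tate cohomology it is a nonzero map from $k[[T_0]]$ to a free module, so it is
injective. Hence $C_1^*\to J_Y$ is onto on Tate cohomology. Dually, the image of
$z$ in $E\otimes|\DD\one^{Y/Y_0}|$ still has nonzero class.

Modulo $\mathfrak m$, this image is a function on the edges of $Y$, and it must
be nonzero at some edge fixed by $K$. Evaluate at that edge. By
Lemmas~\ref{lem:dual} and \ref{lem:omega} we get a $C_4$-map
$$ S^{-2}\to E\otimes S^1\otimes\omega^{-1}\simeq E\otimes S^{-2\,\mathrm{sgn}} $$
which is nonzero modulo $\mathfrak m$. It extends to an equivalence of
equivariant $E$-modules, contradicting (iii).
\end{proof}

\section*{Appendix A: Galois descent}

Let $A$ be $S$ or $\td S$, let $A_0=A\otimes E^{h\MS}$, and let
$\WW=\WW(\FF_{p^2})$. The $A$-module $A_0$ is free of rank two, with
$\pi_*A_0=\WW\otimes_{\ZZ_p}\pi_*A$ \cite[\S1]{BG}. So base change to $A_0$
tensors all groups of homotopy classes with $\WW$. The following lemma is a
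version of the Noether--Deuring theorem. Its finiteness hypothesis holds for $A$
and for $Q(N)$, by the first paragraph of Section~\ref{sec:R}.

\begin{lemA}
Let $X\xrightarrow{a}B\xrightarrow{b}B'$ be maps of $A$-modules, and suppose that
all groups $\pi_n(B\otimes M)$ and $\pi_n(B'\otimes M)$ are finite. If the base
change to $A_0$ is a cofiber sequence of $A_0$-modules, then the original
sequence is a cofiber sequence.
\end{lemA}

\begin{proof}
Since $\WW$ is faithfully flat, $ba$ is null. Let $X'$ be the fiber of $b$, and
let $f:X\to X'$ be a lift of $a$. The set of all lifts is $f+\mathfrak a$, where
$\mathfrak a$ is the kernel of $[X,X']_A\to[X,B]_A$. By hypothesis,
$f+\WW\otimes\mathfrak a$ contains an equivalence $g$.

Let $d>0$ be the degree of a $v_2$ self-map of $M$. The functor
$$ \textstyle\bigoplus_{0\le n<d}\pi_n(-\otimes M) $$
detects equivalences, and it takes $X$ and $X'$ to finite groups of the same
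order. Let $\Lambda$, $L$ and $\bar{\mathfrak a}$ be the images of $[X,X]_A$,
$[X,X']_A$ and $\mathfrak a$ under this functor. Then $\Lambda$ is a finite ring,
and $\bar{\mathfrak a}\subset L$ are right $\Lambda$-modules.

The module $\WW\otimes L$ is free over $\WW\otimes\Lambda$ on $g$. Hence
$L^2\cong\Lambda^2$, and $L\cong\Lambda$ by Krull--Schmidt. Also
$f\Lambda+\bar{\mathfrak a}=L$, as this holds after tensoring with $\WW$. By
Bass's lemma, some lift $f'$ generates $L$.

The image of $g$ is then a right multiple of the image of $f'$. So $f'$ induces a
surjection between finite groups of the same order, and is therefore an
equivalence.
\end{proof}

\end{document}
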